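\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rema}{\bf Remark}

\begin{document}

\title[Large automorphism groups and the hyperelliptic involution]
{Riemann surfaces with $5(g-1)$ or $6(g-1)$ automorphisms\\
and the hyperelliptic involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Riemann surfaces, Automorphism groups, Cyclic coverings, Jacobians}
\subjclass[2020]{14H37, 14H30, 14H40, 30F10}

\begin{abstract}
For $g-1$ prime, Izquierdo and Reyes-Carocca determined the compact Riemann
surfaces of genus $g\geqslant 8$ on which a group of order $5(g-1)$, $6(g-1)$
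or $3(g-1)$ acts. We give a short proof of their theorems, including the
statements on full automorphism groups and on Jacobians. It consists in lifting
the hyperelliptic involution of a quotient of genus two before anything is
classified. No list of signatures, of group actions or of inclusions between
Fuchsian groups is needed, and neither is any machine computation.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

By a theorem of Hurwitz, a compact Riemann surface of genus $g\geqslant 2$ has
at most $84(g-1)$ automorphisms. Which orders actually occur depends on how
$g-1$ factorises, and so the first case to understand is the one in which $g-1$
is a prime.

In that case, Belolipetsky and Jones \cite{BJ} found the groups of order at
least $\lambda(g-1)$, for $\lambda>6$ and $g$ large in terms of $\lambda$.
Izquierdo and Reyes-Carocca \cite{IR} then settled the orders $5(g-1)$ and
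$6(g-1)$. They run through the possible signatures, groups and surface
epimorphisms, and they obtain the full automorphism groups from \cite{BJ}, from
Singerman's list \cite{Sing} and from Conder's computer classification.

The work closest to ours is that of Izquierdo, Jones and Reyes-Carocca
\cite{IJR}, who reprove this classification as part of a more general one,
covering all orders divisible by $g-1$. As in \cite{BJ}, they divide by a
subgroup $P$ of order $g-1$ and study the homology modulo $g-1$ of the quotient,
which has genus two. They start from the list of all signatures for which
$|G|/(g-1)$ is an integer at least $4$, use Broughton's table \cite{Brou} of
actions in genus two, and treat individually the primes for which $P$ may fail
to be normal or to act freely.

In this note we borrow from \cite{BJ,IJR} the passage to genus two, and replace
the lists and the exceptional cases by three observations on the normaliser $N$
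of $P$ in the full automorphism group.
\begin{enumerate}
\item The group $N/P$ contains the hyperelliptic involution. This yields the
extensions of the actions of order $3(g-1)$ and $5(g-1)$ with no computation.
\item Modulo that involution, $N/P$ is a group of rotations of the sphere
preserving six points. This determines $N$, together with an equation for the
quotient from which the signatures can be read off.
\item Once $|N|\geqslant 6(g-1)$ is known, Hurwitz's bound allows $P$ at most
$14$ conjugates, and Sylow's theorem gives the full automorphism group.
\end{enumerate}
That the hyperelliptic involution lifts to cyclic unbranched coverings is a
standard fact in the theory of Prym varieties; see \cite{Ries,LO}. The theorems
of Hurwitz and Sylow are combined in \cite[Section 4]{BJ} and in
\cite[Theorem 3.4]{Sch}; without a lower bound for $|N|$, the latter gives the
normality of $P$ for $g-1>84$.

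The statements we prove are Theorems 1 and 2 and Corollary 1 of \cite{IR}. For a
prime $q$ and a divisor $k$ of $q-1$ we write
\begin{equation}\label{pres}
C_q\rtimes_k C_k=\gen{a,c : a^q=c^k=1,\ cac^{-1}=a^u},
\end{equation}
where $u$ has order $k$ in $\F_q^*$. Replacing $c$ by another generator of
$\gen{c}$, one can give $u$ any prescribed value of order $k$.

\begin{theo}\label{t5}
Let $q\geqslant 7$ be a prime and $g=q+1$. Groups of order $5q$ act in genus $g$
precisely when $g\equiv 2 \bmod 5$. If $G$ is such a group, acting on $S$, then:
\begin{enumerate}
\item $G\cong C_q\rtimes_5C_5$, and its signature is $(0;5,5,5)$;
\item $G$ lies in a group $G'=\gen{a,c}\cong C_q\rtimes_{10}C_{10}$ of
automorphisms of $S$ whose signature is $(0;2,5,10)$;
\item the surfaces $S$ that occur fall into exactly four isomorphism classes;
\item $\Aut(S)=G'$;
\item $JS$ is isogenous to $J(S/\gen{a})\times J(S/\gen{c})^{10}$.
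\end{enumerate}
\end{theo}

\begin{theo}\label{t6}
Let $q\geqslant 7$ be a prime and $g=q+1$. Groups of order $6q$ act in genus $g$
precisely when $g\equiv 2 \bmod 3$. For such $g$, let $\bar{\mathcal F}_g$ be
the set of isomorphism classes of the surfaces on which they act. Then:
\begin{enumerate}
\item $\bar{\mathcal F}_g$ is a closed equisymmetric family of dimension one,
for an action of $G=\gen{a,c}\cong C_q\rtimes_6C_6$ with signature
$(0;2,2,3,3)$;
\item $JS$ is isogenous to $J(S/\gen{a})\times J(S/\gen{c})^{6}$ for all
$S\in\bar{\mathcal F}_g$;
\item on two non-isomorphic members $X_1,X_2$ of $\bar{\mathcal F}_g$, the group
$G'=G\times\gen{z}\cong (C_q\rtimes_6C_6)\times C_2$ acts with signature
$(0;2,6,6)$;
\item $JX_i$ is isogenous to $J(X_i/\gen{a})\times J(X_i/\gen{cz})^{6}$;
\item all but finitely many $S\in\bar{\mathcal F}_g$ satisfy $\Aut(S)=G$, and
those which do so form the interior $\mathcal F_g$;
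\item $\Aut(X_i)=G'$, and if $g>14$ then
$\bar{\mathcal F}_g\setminus\mathcal F_g=\{X_1,X_2\}$.
\end{enumerate}
\end{theo}

\begin{rema}
In \cite{IR} the equality $\Aut(X_i)=G'$ is stated for $g>14$. Our argument also
gives it for $g=8$ and $g=14$, in agreement with \cite[Theorem 1]{IJR}.
\end{rema}

\begin{coro}\label{t3}
Let $q\geqslant 7$ be a prime and $g=q+1$. Groups of order $3q$ act in genus $g$
precisely when $g\equiv 2 \bmod 3$, and the surfaces on which they act are the
members of $\bar{\mathcal F}_g$. In particular, such a group is never the full
automorphism group.
\end{coro}

Section \ref{prelim} collects standard facts and two lemmas. The three
observations above are carried out in Section \ref{normaliser}, for all three
orders at once. Sections \ref{p5}, \ref{p6} and \ref{p3} deduce the results.

\section{Preliminaries}\label{prelim}

Throughout, $q\geqslant 7$ is a prime, surfaces are compact and connected, and
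actions are faithful and holomorphic. We put $\zeta_n=\exp(2\pi i/n)$. The space
of holomorphic $1$-forms on $S$ is denoted by $\Omega(S)$. For
$K\leqslant\Aut(S)$, pull-back identifies $\Omega(S/K)$ with the space
$\Omega(S)^K$ of invariant forms.

\subsection{Group actions}\label{actions}
A group $G$ acts on a surface $S$ of genus $g\geqslant2$ with \emph{signature}
$(h;m_1,\dots,m_l)$ if $S/G$ has genus $h$ and $S\to S/G$ has $l$ branch values,
with indices $m_1,\dots,m_l$. The Riemann--Hurwitz formula reads
\[
2g-2=|G|\Big(2h-2+\sum_{i=1}^l\big(1-\tfrac1{m_i}\big)\Big).
\]
The last factor is at least $1/42$, which is Hurwitz's bound, and it is at least
$1/6$ unless $h=0$ and $l=3$. The sphere has finitely many coverings of bounded
degree branched only over $0,1,\infty$. Hence only finitely many surfaces of
genus $g$ have more than $12(g-1)$ automorphisms.

\subsection{Equisymmetric families}\label{families}
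We use the following general facts; see \cite{Brou2,Brou}. An action of $G$ with
signature $(0;m_1,\dots,m_l)$ is described by a \emph{generating vector}: a
tuple $(s_1,\dots,s_l)$ of generators of $G$, of orders $m_1,\dots,m_l$, with
$s_1\cdots s_l=1$. Two vectors describe topologically equivalent actions if they
are related by automorphisms of $G$ and by the braid moves
\[
\Phi_i:(s_i,s_{i+1})\mapsto(s_is_{i+1}s_i^{-1},s_i),
\]
which leave the other entries alone. Note that $\Phi_i^2$ conjugates both $s_i$
and $s_{i+1}$ by $s_is_{i+1}$.

The surfaces carrying an action in one such topological class form a closed
irreducible subvariety of moduli space, of dimension $l-3$. Its \emph{interior}
is the stratum of those members whose full automorphism group is $G$. If the
interior is non-empty, the subvariety is called a \emph{closed equisymmetric
family}.

\subsection{Cyclic coverings in genus two}\label{two}
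A surface $T$ of genus two is a double covering $y^2=f(x)$ of the sphere,
branched over a set $B$ of six points. The hyperelliptic involution
$\iota(x,y)=(x,-y)$ is central in $\Aut(T)$, and $\Aut(T)/\gen{\iota}$ is the
group of M\"obius transformations preserving $B$. Thus $|\Aut(T)|$ divides
$2\cdot 6!$ and is prime to $q$. The non-zero holomorphic forms are
$(u+vx)\,dx/y$, and the zeros of such a form make up the fibre of $x$ over
$-u/v\in\mathbb P^1$. Also
\begin{equation}\label{hodge}
H^1(T,\Z)\otimes\C=\Omega(T)\oplus\overline{\Omega(T)}.
\end{equation}
All of this can be found in \cite{FK}.

An unbranched Galois covering of $T$ with deck group $P=\gen{a}\cong C_q$ is
given by a non-zero homomorphism $\varphi:H_1(T,\Z)\to\F_q$, up to a scalar. So
these coverings $S_L\to T$ correspond to the lines $L$ in
$H^1(T,\F_q)=H^1(T,\Z)\otimes\F_q$, and each $S_L$ has genus $q+1$. By the
lifting criterion, $\tau\in\Aut(T)$ lifts to an isomorphism $S_L\to S_{L'}$ if
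and only if $\tau^*L'=L$. Consequently, if $N$ is the normaliser of $P$ in
$\Aut(S_L)$, then
\[
Q:=N/P \ \text{ is the stabiliser of $L$ in }\Aut(T).
\]
Let $\chi:Q\to\F_q^*$ be the character by which $Q$ acts on $L$. A lift
$\tilde\tau$ of $\tau\in Q$ sends a path from $p$ to $ap$ to a path from
$\tilde\tau p$ to $(\tilde\tau a\tilde\tau^{-1})\tilde\tau p$; hence
$\tilde\tau a\tilde\tau^{-1}=a^{\chi(\tau)}$. As $|Q|$ is prime to $q$, the
Schur--Zassenhaus theorem gives
\begin{equation}\label{split}
N=P\rtimes_\chi Q .
\end{equation}
For $K\leqslant Q$, the signature of $P\rtimes K$ on $S_L$ equals that of $K$ on
$T$, because $S_L\to T$ is unbranched.

\begin{lemm}\label{key}
For every line $L$ the following hold.
\begin{enumerate}
\item $\iota\in Q$ and $\chi(\iota)=-1$.
\item If $K\leqslant\ker\chi$ then $\Omega(T)^K\neq0$.
\item $Q/\gen{\iota}$ is cyclic.
\end{enumerate}
\end{lemm}

\begin{proof}
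(1) The involution $\iota$ acts as $-1$ on $\Omega(T)$, hence on $H^1(T,\Z)$ by
\eqref{hodge}, and hence on $H^1(T,\F_q)$.

(2) The operator $\sum_{\tau\in K}\tau^*$ acts on $L$ as the non-zero scalar
$|K|$. It is therefore non-zero on $H^1(T,\Z)$ and, by \eqref{hodge}, on
$\Omega(T)$. Its image consists of $K$-invariant forms.

(3) Let $K=\ker\chi$. If $K$ is trivial, then $Q$ embeds in the cyclic group
$\F_q^*$. Otherwise $T/K$ has genus less than two, so $\Omega(T)^K$ is a line by
(2). Since $K$ is normal, $Q$ preserves this line, and with it the fibre of $x$
on which its forms vanish. Thus $Q/\gen{\iota}$ is a finite group of M\"obius
transformations with a common fixed point, and such a group is cyclic.
\end{proof}

\subsection{Jacobians}
All three isogenies are instances of one lemma. It is a special case of a
theorem of Kani and Rosen \cite[Theorem B]{KR}; we include a direct proof.

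\begin{lemm}\label{jac}
If $G=\gen{a,c}\cong C_q\rtimes_kC_k$ acts on $S$ and $S/G$ has genus zero, then
$JS$ is isogenous to $J(S/\gen{a})\times J(S/\gen{c})^k$.
\end{lemm}

\begin{proof}
Write $\Omega=\Omega(S)$, and let $\pi$ and $\rho$ be the quotient maps by
$\gen a$ and $\gen c$. The maps $\pi,\rho,\rho a,\dots,\rho a^{k-1}$ induce a
homomorphism $JS\to J(S/\gen a)\times J(S/\gen c)^k$ with codifferential
\[
\Omega^{\gen a}\oplus(\Omega^{\gen c})^k\to\Omega,\qquad
(\eta,\eta_0,\dots,\eta_{k-1})\mapsto\eta+\sum_{j=0}^{k-1}(a^*)^j\eta_j .
\]
We must show that this map is bijective. With $u$ as in \eqref{pres}, $c^*$
carries the $\varepsilon$-eigenspace of $a^*$ onto the
$\varepsilon^u$-eigenspace, so it permutes the eigenspaces with
$\varepsilon\neq1$ in cycles of length $k$. As $\Omega^G=0$, it follows that
$k\dim\Omega^{\gen c}=\dim\Omega-\dim\Omega^{\gen a}$. The two sides thus have
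the same dimension.

Now let $\omega$ be an eigenvector of $a^*$ with eigenvalue different from $1$.
The $k$ summands of $\omega'=\sum_{j=0}^{k-1}(c^*)^j\omega\in\Omega^{\gen c}$
have distinct eigenvalues, so $\omega=F(a^*)\omega'$ for an interpolating
polynomial $F$ of degree less than $k$. Hence the map is onto.
\end{proof}

\section{The normaliser of a subgroup of order $g-1$}\label{normaliser}

Let $S$ be a surface of genus $q+1$ with a group of automorphisms of order
$\lambda q$, where $\lambda\in\{3,5,6\}$, and let $\ell\in\{3,5\}$ be the odd
prime dividing $\lambda$. Since $\lambda<q$, this group has a normal Sylow
subgroup $P=\gen a$ of order $q$, and so it lies in the normaliser $N$ of $P$ in
$\Aut(S)$.

If $T=S/P$ has genus $h$ and $a$ has $e$ fixed points, the Riemann--Hurwitz
formula gives $e(q-1)=q(4-2h)$. So $q-1\geqslant6$ divides $4-2h$, which lies
between $0$ and $4$. Hence $h=2$ and $e=0$. In other words $S=S_L$ for a line
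$L$, and we adopt the notation of Subsection \ref{two}.

As $q$ does not divide $[N:P]$, and a proper subgroup of a $q$-group is never
its own normaliser, $P$ is a Sylow subgroup of $\Aut(S)$. The integer
$n=|Q/\gen\iota|=|N|/2q$ therefore depends only on $S$. We call it the
\emph{type} of $S$. It is a multiple of $\ell$.

\begin{prop}\label{structure}
In this situation:
\begin{enumerate}
\item $n\in\{3,5,6\}$, and in suitable coordinates $T$ is
\[
y^2=x^n-1\quad(n=5,6)\qquad\text{or}\qquad
y^2=(x^3-1)(x^3-\mu)\quad(n=3),
\]
where $\mu\neq0,1$, and $Q=\gen\sigma\times\gen\iota$ with
$\sigma(x,y)=(\zeta_nx,y)$.
\item Put $\beta=\sigma^{n/\ell}$. Then $\chi(\beta)$ has order $\ell$. Hence
$q\equiv1\bmod\ell$ and
\[
P\rtimes\gen\beta\cong C_q\rtimes_\ell C_\ell,\qquad
P\rtimes\gen{\iota\beta}\cong C_q\rtimes_{2\ell}C_{2\ell}.
\]
\item If $\Aut(S)\neq N$, then $n=3$, $q\leqslant13$ and
$|\Aut(S)|\geqslant48q$.
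\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{key} we may choose $x$ so that $Q/\gen\iota$ is generated by
$x\mapsto\zeta_nx$. The set $B\setminus\{0,\infty\}$ has four, five or six
points and is a union of orbits of length $n$. If $\ell=5$, it has five points
and $n=5$; replacing $x$ by $1/x$ if necessary, the sixth point of $B$ is
$\infty$. If $\ell=3$, it has six points and $n$ is $3$ or $6$. Rescaling $x$ so
that $1\in B$ gives the equations. As $Q$ contains $\iota$, it contains both
lifts of $x\mapsto\zeta_nx$ to $T$.

(2) The eigenvalues of $\beta^*$ on the basis $dx/y,\ x\,dx/y$ are $\zeta_\ell$
and $\zeta_\ell^2$. Neither is $1$, so $\chi(\beta)\neq1$ by
Lemma \ref{key}(2). Thus $\chi(\beta)$ has order $\ell$ and
$\chi(\iota\beta)=-\chi(\beta)$ has order $2\ell$. Now apply \eqref{split}.

(3) By Sylow's theorem $[\Aut(S):N]\equiv1\bmod q$. If this index is not $1$,
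Hurwitz's bound gives
\begin{equation}\label{index}
q+1\leqslant[\Aut(S):N]\leqslant\frac{84q}{2nq}=\frac{42}{n}.
\end{equation}
This fails for $n=6$, because $q\geqslant7$, and for $n=5$, because then
$q\geqslant11$ by (2). So $n=3$, $q\leqslant13$ and
$|\Aut(S)|\geqslant6q(q+1)\geqslant48q$.
\end{proof}

\begin{prop}\label{count}
If $q\equiv1\bmod5$, there are exactly four surfaces of type $5$, up to
isomorphism. If $q\equiv1\bmod3$, there are exactly two of type $6$.
\end{prop}

\begin{proof}
Let $n=5$ or $6$ respectively, so that $q\equiv1\bmod n$. Let $T$ be the curve
$y^2=x^n-1$ and let $R=\gen{\sigma,\iota}$. By \eqref{hodge}, the eigenvalues of
$\sigma^*$ on $H^1(T,\Z)$ are the four distinct numbers
$\zeta_n^{\pm1},\zeta_n^{\pm2}$. Its characteristic polynomial therefore divides
$t^n-1$, which has $n$ distinct roots in $\F_q$. So $H^1(T,\F_q)$ contains
exactly four $R$-invariant lines.

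By Proposition \ref{structure}(1), every surface of type $n$ is isomorphic to
$S_L$ for one of these lines. Conversely, for each of them the group
$P\rtimes\gen\sigma$ of order $nq$ acts on $S_L$, so the same proposition gives
$|Q|\leqslant12$. Since $R\leqslant Q$, we get $Q=R$, and $S_L$ has type $n$.

By the conjugacy of Sylow subgroups, if two of these surfaces $S_L,S_{L'}$ are
isomorphic, then some isomorphism matches their deck groups. It descends to
$\tau\in\Aut(T)$ with $\tau^*L'=L$, and $\tau$ normalises $R$ because both lines
have stabiliser $R$. The isomorphism classes thus correspond to the orbits, on
the four lines, of the normaliser $M$ of $R$ in $\Aut(T)$. Each orbit has length
$[M:R]$.

The group $M/\gen\iota$ consists of the maps $x\mapsto\alpha x^{\pm1}$ that
preserve $B$. This forces $\alpha^n=1$. For $n=6$ both signs occur, while for
$n=5$ the minus sign is excluded, as $\infty\in B$ and $0\notin B$. So $[M:R]$
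is $1$ for $n=5$ and $2$ for $n=6$.
\end{proof}

\section{Proof of Theorem \ref{t5}}\label{p5}

By Proposition \ref{structure}, the surfaces of genus $q+1$ with a group $G$ of
order $5q$ are those of type $5$, and they exist only if $q\equiv1\bmod5$.
Proposition \ref{count} gives the converse, and also (3).

For such a surface, $Q=\gen{\iota\beta}$ is cyclic of order ten, so
$G/P=\gen\beta$. By Proposition \ref{structure},
\[
G\cong C_q\rtimes_5C_5\qquad\text{and}\qquad
G':=N=\Aut(S)\cong C_q\rtimes_{10}C_{10}.
\]
We compute the signatures on the curve $y^2=x^5-1$. The quotient map by
$\gen\beta$ is $y$, which is branched over $i,-i,\infty$ with indices $5,5,5$.
The quotient map by $Q$ is $x^5$, which is branched over $1,0,\infty$ with
indices $2,5,10$. This proves (1), (2) and (4), and Lemma \ref{jac} applied to
$G'$ gives (5). \qed

\section{Proof of Theorem \ref{t6}}\label{p6}

Let $S$ be a surface of genus $q+1$ with a group of order $6q$. By
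Proposition \ref{structure}, $S$ has type $3$ or $6$, and $q\equiv1\bmod3$.
Conversely, if $q\equiv1\bmod3$, Proposition \ref{count} provides exactly two
surfaces $X_1,X_2$ of type $6$.

On any surface of type $3$ or $6$ we have the group
\[
G=P\rtimes\gen{\iota\beta}\cong C_q\rtimes_6C_6,
\]
and $T$ is $y^2=(x^3-1)(x^3-\mu)$, with $\mu=-1$ in type $6$. The quotient map
of $T$ by $\gen{\iota\beta}$ is $x^3$, which is branched over $1,\mu,0,\infty$
with indices $2,2,3,3$. This proves the existence statement, and shows that
$\bar{\mathcal F}_g$ is both the set of surfaces of type $3$ or $6$ and the set
of surfaces on which $C_q\rtimes_6C_6$ acts with signature $(0;2,2,3,3)$.
Lemma \ref{jac} gives (2).

\medskip
\noindent\textbf{The surfaces $X_1$ and $X_2$.}
In type $6$ the group $Q$ has order $12$ and exponent $6$, and $\chi$ maps
$\gen{\iota\beta}$ isomorphically onto the sixth roots of unity of $\F_q$. So
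$Q=\gen{\iota\beta}\times\gen z$, where $z$ is an involution generating
$\ker\chi$. By \eqref{split}, $G':=N=G\times\gen z$. The quotient map of
$y^2=x^6-1$ by $Q$ is $x^6$, which is branched over $1,0,\infty$ with indices
$2,6,6$. This proves (3).

The subgroup $\gen{a,cz}$ is again isomorphic to $C_q\rtimes_6C_6$. It contains
$\gen{a,c^2}=P\rtimes\gen\beta$, and $\Omega(T)^{\gen\beta}=0$, so its quotient
has genus zero. Lemma \ref{jac} gives (4).

\medskip
\noindent\textbf{The full automorphism groups.}
We have $N=G$ in type $3$ and $N=G'$ in type $6$, so (6) follows from
Proposition \ref{structure}(3). For every $g$, the same statement shows that a
member with $\Aut(S)\neq G$ is $X_1$, or $X_2$, or has at least $48(g-1)$
automorphisms. By Subsection \ref{actions} there are finitely many such members.
In view of Subsection \ref{families}, both (1) and (5) now follow from the next
claim.

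\medskip
\noindent\textbf{Claim.} All actions of $C_q\rtimes_6C_6$ with signature
$(0;2,2,3,3)$ are topologically equivalent.

\medskip
As in \cite[Section 4]{IR}, we iterate the square of a braid move. View the
group as that of the maps $t\mapsto ut+v$ of $\F_q$ with $u^6=1$. An element
with multiplier $u\neq1$ has the same order as $u$, and is determined by $u$ and
its unique fixed point. Fix $r\in\F_q^*$ of order three, and let
$(s_1,s_2,s_3,s_4)$ be a generating vector. After applying $\Phi_3$ if
necessary, its multipliers are $-1,-1,r,r^{-1}$. The steps below preserve them.

If $s_1=s_2$, then $s_4=s_3^{-1}$, so $s_2$ and $s_3$ generate the group and do
not commute. In that case $\Phi_2^2$ changes $s_2$ and keeps $s_1$. We may
therefore assume that $s_1\neq s_2$.

Now $s_1s_2$ is a non-trivial translation, and each application of $\Phi_1^2$
moves the fixed points of $s_1$ and $s_2$ by this translation. Since $q$ is
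prime, we can arrange that $s_2$ and $s_3$ have the same fixed point.
Conjugation by any invertible affine map of $\F_q$ is an automorphism of the
group, so we can take this point to be $0$ and the fixed point of $s_1$ to be
$1$. Then
\[
s_1(t)=2-t,\qquad s_2(t)=-t,\qquad s_3(t)=rt,\qquad s_4=(s_1s_2s_3)^{-1}.
\]
Every generating vector is thus equivalent to this one. The claim follows, and
with it the theorem. \qed

\section{Proof of Corollary \ref{t3}}\label{p3}

By Proposition \ref{structure} with $\lambda=3$, if a group of order $3q$ acts
on a surface $S$ of genus $q+1$, then $q\equiv1\bmod3$ and $S$ has a group of
automorphisms of order $6q$. So $S\in\bar{\mathcal F}_g$. Conversely, if
$q\equiv1\bmod3$ then $\bar{\mathcal F}_g$ is non-empty, and the group
$\gen{a,c^2}$ of order $3q$ acts on each of its members. \qed

\begin{rema}
The inequality \eqref{index} leaves room for just two exceptions to
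$\Aut(S)=N$: index $8$ for $q=7$, and index $14$ for $q=13$. The corresponding
orders are $336$ and $1092$. Both occur, with groups $\mathrm{PGL}_2(7)$ and
$\mathrm{PSL}_2(13)$; see \cite[Theorem 1]{IJR}. So the hypothesis $g>14$ in
Theorem \ref{t6}(6), which comes straight from \eqref{index}, cannot be
weakened.
\end{rema}

\end{document}
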